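\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.55cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathrm Z}
\newcommand{\eps}{\varepsilon}
\title{\bfseries The Central-Index Profile of Groups\\with a Dense Set of Bounded Noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For a subset $S$ of a finite group $G$, let $\omega(S)$ be the largest number of pairwise noncommuting elements of $S$. Lecomte proved that $\omega(G)\le k$ implies $[G:\Z(G)]\le4^{\lfloor(k-1)/2\rfloor}$ for $k\ge9$. We show that, for large $k$, the same bound follows if $\omega(S)\le k$ for a single set $S$ of more than $\frac34|G|$ noncentral elements. The threshold $\frac34|G|$ is exact.

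For sets of fixed density in $(\frac12,\frac34]$ and large $k$, the largest central index is $4^{\lfloor k/2\rfloor}$. At density $\frac12$ it is unbounded. At any fixed density above $1/(m+1)$, the bound $4^{\lfloor k/2\rfloor}$ holds for a subgroup of index at most $m$. The main step is a Tur\'an-type theorem for binary symplectic spaces, proved by absorption.
\end{abstract}

\section{Introduction}\label{sec:intro}
A bound on pairwise noncommuting sets forces the centre of a group to have bounded index. We ask on how much of the group that bound has to be imposed. For a subset $S$ of a finite group $G$, let $\omega(S)$ be the largest size of a pairwise noncommuting subset of $S$. For $0<\delta\le1$ put
\[
 z(G)=[G:\Z(G)],\qquad
 \zeta_\delta(k)=\sup\{z(G):S\subseteq G,\ |S|\ge\delta|G|,\ \omega(S)\le k\}.
\]
The set $S$ is arbitrary, and nothing is assumed about the elements outside it.

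The case $\delta=1$ goes back to a question of Erd\H os. Neumann \cite{Neumann} showed that $\zeta_1(k)$ is finite, and Pyber \cite{Pyber} bounded it exponentially. Lecomte \cite[Theorem 1.1]{Profile} recently proved that $\zeta_1(k)=M(k)$, where $M(k)$ is $1$ for $k\le2$, $(k-1)^2$ for $3\le k\le6$, $81$ for $k=7,8$, and
\[
 M(k)=4^{\lfloor(k-1)/2\rfloor}\qquad(k\ge9).
\]
He also solved the companion problem on abelian covers \cite{Asymptotics,Covers}. These proofs choose noncommuting elements freely in the group, so they do not apply once a fixed proportion of the elements is forbidden. The difficulty is already present in an extraspecial group $E_r$ of order $2^{1+2r}$, where $z(E_r)=4^r$ and $\omega(E_r)=2r+1$ by Isaacs's formula \cite[p.~40]{Bertram}. One has to find about $2r$ noncommuting elements inside a set whose density does not tend to one.

We determine $\zeta_\delta(k)$ for every $\delta$ and all large $k$. There are exactly two transitions.

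\begin{theorem}[The density profile]\label{thm:profile}
For $0<\delta\le1$ and $k\ge k_0(\delta)$,
\[
 \zeta_\delta(k)=
 \begin{cases}
 \infty,&\delta\le1/2,\\
 4^{\lfloor k/2\rfloor},&1/2<\delta\le3/4,\\
 4^{\lfloor(k-1)/2\rfloor},&3/4<\delta\le1.
 \end{cases}
\]
In the last two ranges, the groups attaining the value $4^r$ are exactly those isoclinic to $E_r$.
\end{theorem}

The three ranges come from three models. The rotations of a dihedral group form a set of density $1/2$ with $\omega=1$. The last value is attained by $S=G=E_r$ with $r=\lfloor(k-1)/2\rfloor$. For the middle value, take commuting elements $a,a'\in E_r$ that are independent modulo the centre. Their common centralizer has index four and meets every noncommuting set of size $2r+1$, by Lemma~\ref{lem:parity}. Its complement $S_r$ therefore has density $3/4$ and satisfies $\omega(S_r)\le2r$. Take $r=\lfloor k/2\rfloor$.

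The second transition can be located to within a single element.

\begin{theorem}[The exact threshold]\label{thm:threshold}
There is an absolute constant $k_0$ with the following property. Let $k\ge k_0$, and let $S\subseteq G\setminus\Z(G)$ satisfy $\omega(S)\le k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|S|>\frac34|G|$, then $z(G)\le M(k)$.
\item If $|S|=\frac34|G|$ and $z(G)>M(k)$, then $k$ is even, $G$ is isoclinic to $E_{k/2}$, and $S=G\setminus C_G(a,a')$ for two commuting elements $a,a'$.
\end{enumerate}
\end{theorem}

Below density $1/2$ the bound survives in a subgroup.

\begin{theorem}[All densities]\label{thm:subgroup}
Let $m\ge1$ be an integer, $\delta>1/(m+1)$ and $k\ge k_0(m,\delta)$. If $S\subseteq G$, $|S|\ge\delta|G|$ and $\omega(S)\le k$, then $G$ has a subgroup $H$ with
\[
 [G:H]\le m,\qquad z(H)\le4^{\lfloor k/2\rfloor}.
\]
\end{theorem}

Both constants are sharp for every $m$. Let $p$ be a large prime such that the Frobenius groups below exist. In $C_p\rtimes C_{m+1}$, the set $C_p$ has density $1/(m+1)$, and every subgroup of index at most $m$ has central index at least $p$. Next put $h=\lfloor m/2\rfloor+1$ and $r=\lfloor k/2\rfloor$. In $E_r\times(C_p\rtimes C_h)$, the set $S_r\times C_p$ has density $3/(4h)>1/(m+1)$. A subgroup of index at most $m$ either equals $E_r\times C_p$ or has central index at least $p$.

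\begin{corollary}[Every cap]\label{cor:all}
There is an absolute constant $\eps_0>0$ such that, for every $k\ge1$, the conditions $|S|>(1-\eps_0)|G|$ and $\omega(S)\le k$ imply $z(G)\le M(k)$.
\end{corollary}

Some lower bound on $k$ is needed in Theorem~\ref{thm:threshold}. In the Frobenius group of order $20$, the sixteen elements outside one complement are covered by five abelian subgroups, whereas $M(5)=16<20$. We do not determine the least $k_0$ or the best $\eps_0$. We also leave open whether, for $m=2$, even $k$ and $3/8<\delta\le1/2$, the bound in Theorem~\ref{thm:subgroup} can be lowered to $M(k)$.

The theorems rest on the following statement. A clique in a symplectic space is a set of pairwise nonorthogonal vectors.

\begin{theorem}[The symplectic profile]\label{thm:symplectic}
Let $V$ be a symplectic space of dimension $n$ over $\F_2$.
\begin{enumerate}[label=\textup{(\roman*)}]
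\item Let $j\ge1$, $\eps>0$ and $n\ge n_0(j,\eps)$. Every subset of $V$ of density at least $2^{-j}+\eps$ contains a clique of size $n+2-2j$.
\item Let $n$ be large. If $T\subseteq V\setminus\{0\}$ meets every clique of size $n+1$, then $|T|\ge2^{n-2}-1$. Equality holds exactly when $T\cup\{0\}=I^\perp$ for a totally isotropic plane $I$.
\end{enumerate}
\end{theorem}

The density $2^{-j}$ is best possible: if $I$ is totally isotropic of dimension $j$, the cliques in $I^\perp$ have size at most $n+1-2j$. Part (ii) is a finite analogue of the problem of finding an orthonormal basis in a dense subset of a sphere, for which Zakharov \cite{Zakharov} showed that a density bounded away from one suffices.

\paragraph{Proof strategy.}
Section~\ref{sec:frames} finds many maximum cliques of $V$ with few points outside $S$. It then shows that one of them contains every exchange that is plentiful. This follows the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Section~\ref{sec:symplectic} constructs the exchanges and proves Theorem~\ref{thm:symplectic}. Section~\ref{sec:reduction} passes from an arbitrary group to the symplectic model, and Section~\ref{sec:completion} deduces the main results. Lecomte's formula for $\zeta_1$ is used only in Corollary~\ref{cor:all}.

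\paragraph{Notation.}
Groups are finite and logarithms are binary. The \emph{density} of $S$ in $X$ is $|S\cap X|/|X|$. A \emph{clique} in a group is a pairwise noncommuting set. We write $[x,y]=x^{-1}y^{-1}xy$, and $\Z_2(G)$ is the second centre. If $|G'|=2$, the commutator makes $G/\Z(G)$ a symplectic space over $\F_2$, of dimension $2r$ say, and $G$ is isoclinic to $E_r$. Implied constants and $o(1)$ terms depend only on the parameters declared fixed.

\section{Frames and absorption}\label{sec:frames}
In this section and the next, $(V,b)$ is a symplectic space over $\F_2$ of large dimension $n$. Vectors $x,y$ are \emph{adjacent} if $b(x,y)=1$. The set $S\subseteq V$ has density $\delta$ and indicator function $f$. Put $\chi_\xi(x)=(-1)^{b(x,\xi)}$ and $\widehat g(\xi)=\E_xg(x)\chi_\xi(x)$. Parseval's identity and Cauchy--Schwarz give
\begin{equation}\label{eq:bilinear}
 \bigl|\E_{x,y}\,g(x)g'(y)(-1)^{b(x,y)}\bigr|\le2^{-n/2}\qquad(|g|,|g'|\le1).
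\end{equation}
Suppose that independent uniform vectors are divided into blocks, and that the event $\mathcal E_i$ depends only on block $i$. Let $\mathcal A$ be the event that $h$ given pairs, each taken from two different blocks, are adjacent. Write each adjacency condition as $(1-(-1)^b)/2$ and expand. Applying \eqref{eq:bilinear} to each nonconstant term gives
\begin{equation}\label{eq:blocks}
 \Bigl|\Pr\Bigl(\mathcal A\cap\bigcap_i\mathcal E_i\Bigr)-2^{-h}\prod_i\Pr(\mathcal E_i)\Bigr|\le2^{-n/2}.
\end{equation}

\subsection{Frames and links}
The Gram matrix of a clique of even size is nonsingular, so such a clique is linearly independent. Hence cliques have size at most $n+1$. We call a clique of size $n+1$ a \emph{frame}. Any $n$ of its points form a basis, and the remaining point is their sum.

The \emph{link} $\Lambda(C)$ of an independent clique $C$ is the set of vectors adjacent to all of $C$. It is a coset of $C^\perp$. It meets $\langle C\rangle$ only when $|C|$ is even, and then only in the sum of $C$. Thus every independent clique extends to a frame. Moreover, the first $n$ points of a uniformly random ordered frame can be chosen successively, each uniformly from $\Lambda(C)\setminus\langle C\rangle$, where $C$ consists of the earlier points. By Witt's theorem, any prescribed independent linear combinations of these points are uniformly distributed among the independent tuples with the same Gram matrix.

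A \emph{flat} is a set $\Pi=\{x:b(x,e_1)=c_1,\ b(x,e_2)=c_2\}$ with $e_1,e_2$ independent.

\begin{lemma}[Parity]\label{lem:parity}
Every frame $F$ satisfies $|F\cap\Pi|\equiv b(e_1,e_2)+(c_1+1)(c_2+1)\pmod2$.
\end{lemma}
\begin{proof}
The identity $\sum_{x\in F}b(x,e_1)b(x,e_2)=b(e_1,e_2)$ holds for $e_1,e_2\in F$, and hence for all vectors by bilinearity. Also $F$ has odd size and sum zero. Now sum $(b(x,e_1)+c_1+1)(b(x,e_2)+c_2+1)$ over $F$.
\end{proof}
We call $\Pi$ \emph{even} or \emph{odd} accordingly. Both kinds exist.

\subsection{Counting frames}
Put $L=\lceil(\log n)^2\rceil$.

\begin{lemma}[Frame counting]\label{lem:count}
Fix $\mu_0>0$. Let $C$ be an independent clique whose link has dimension $d\ge L$, and let $S$ have density $\mu$ in that link. Let $P$ be the probability that the next $d-L$ points of a random ordered frame beginning with $C$ lie in $S$. For large $n$,
\[
 P\le2\nu^{d-L}\quad\text{if }\nu\ge\max(\mu,\mu_0),\qquad
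 P\ge\tfrac12\mu^{d-L}\quad\text{if }\mu\ge\mu_0.
\]
\end{lemma}
\begin{proof}
Adjoining a point $x$ halves the link $\Lambda$, and changes the density of $S$ by $-\E_{v\in\Lambda}f(v)\chi_x(v)$. At most two points of $\Lambda$ define the same character of $C^\perp$, since $|\langle C\rangle\cap C^\perp|\le2$. By Parseval, at most $2n^6$ points change the density by more than $n^{-3}$. Call such a step \emph{irregular}. In a link of dimension $d'$, it has probability at most $4n^62^{-d'}$.

Let $\mathcal R_i$ be the event that the first $i$ steps are regular and land in $S$. On $\mathcal R_i$ the current density is within $n^{-2}$ of $\mu$. Hence $\Pr(\mathcal R_{i+1}\mid\mathcal R_i)=\mu+O(n^{-2})$ for $i<d-L$. This proves the lower bound and gives $\Pr(\mathcal R_i)\le(1+o(1))\nu^i$.

The upper bound is trivial for $\mu_0\ge1$, so by induction we may assume it for $2\mu_0$. After the first irregular step, the density is at most $2\nu+2n^{-2}$. The sequences containing an irregular step therefore contribute at most
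\[
 \sum_{i<d-L}2\nu^i\cdot4n^62^{i-d}\cdot2(2\nu+2n^{-2})^{d-L-i-1}
 =O(n^72^{-L}\nu^{d-L})=o(\nu^{d-L}).\qedhere
\]
\end{proof}

\subsection{Absorption}
Let $Y$ be an independent clique. A tuple $(x_1,\dots,x_t)\in S^t$ is an \emph{absorber} for $Y$ if two conditions hold. First, $Y\cup\{x_1,\dots,x_t\}$ is a clique of size $|Y|+t$. Second, in every frame containing this clique, it can be replaced by a clique with at least $t+1$ points in $S$, so that the result is again a frame. We call $Y$ \emph{$(t_0,\eta)$-absorbable} if, for some $t\le t_0$, it has at least $\eta2^{nt}$ absorbers of length $t$. This property persists when $t_0$ increases or $\eta$ decreases, so several pairs of constants can always be replaced by one.

\begin{lemma}[Absorption]\label{lem:absorb}
Fix $\eps,\eta>0$ and integers $e_0,t_0$. Suppose that $|\widehat f(\xi)|\le\delta-\eps$ for all $\xi\ne0$. For $1\le e\le e_0$, let $\mathcal B_e$ contain at most a proportion $2^{-n/4}$ of the independent ordered cliques of size $e$. For large $n$ there is a frame $F$ such that no tuple of $e\le e_0$ distinct points of $F\setminus S$ belongs to $\mathcal B_e$ or is $(t_0,\eta)$-absorbable.
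\end{lemma}
\begin{proof}
\emph{Many frames cannot be improved.}
Call two frames neighbours if they differ in at most $e_0+t_0$ points. A frame has $n^{O(1)}$ neighbours, since the new points lie in a link of bounded size. Call a frame \emph{stable} if no neighbour has more points in $S$. By Lemma~\ref{lem:count}, a proportion at least $\delta^n/2$ of all frames have at most $L+1$ points outside $S$. Each of these reaches a stable frame in at most $L+1$ improving steps. So a proportion at least $n^{-O(L)}\delta^n$ of all frames are stable and have at most $L+1$ points outside $S$.

Suppose the lemma fails. Each of these frames then has a tuple $Y$ outside $S$ that is absorbable or lies in some $\mathcal B_e$. By stability, the frame contains no absorber for $Y$ of length at most $t_0$. Order the frame with $Y$ first and its other points outside $S$ in the last $L+1$ positions. A random ordering does this with probability at least $(n+1)^{-L-1}$. Hence, for some $e\le e_0$ and $t\le t_0$, the following event for a random ordered frame $(x_1,\dots,x_{n+1})$ has probability at least $n^{-O(L)}\delta^n$:
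\begin{itemize}
\item[$(*)$] the points $x_{e+1},\dots,x_{n-L}$ lie in $S$ and contain no absorber of length $t$ for $Y=(x_1,\dots,x_e)$, while $Y$ lies in $\mathcal B_e$ or has at least $\eta2^{nt}$ absorbers of length $t$.
\end{itemize}

\emph{The first points.}
Put $K=\lfloor n^{1/4}\rfloor$, $c=e+tK$ and $C=(x_1,\dots,x_c)$. Divide $x_{e+1},\dots,x_c$ into $K$ blocks of length $t$. Let $\mathcal E$ be the event that $Y$ is as in $(*)$, that the blocks lie in $S$, and that none of them is an absorber for $Y$. We claim that
\begin{equation}\label{eq:first}
 \Pr(\mathcal E)\le\delta^{tK}2^{-\gamma K}
\end{equation}
for a constant $\gamma>0$. Except with probability $O(2^{-n/4})$, we have $Y\notin\mathcal B_e$ and the first $e$ steps are regular. Fix such a $Y$ with at least $\eta2^{nt}$ absorbers. By \eqref{eq:blocks}, the ordered $t$-cliques in $S\cap\Lambda(Y)$ have density $2^{-et-\binom t2}(\delta^t+o(1))$ in $V^t$. Those that are not absorbers thus have density at most $2^{-et-\binom t2}(\delta^t-\eta)$. By \eqref{eq:blocks} again, the cliques formed from $K$ of these have density at most
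\[
 2^{-etK-\binom{tK}2}(\delta^t-\eta)^K+2^{-n/2}
\]
in $V^{tK}$. All possible continuations of $Y$ have density at least $\frac122^{-etK-\binom{tK}2}$. The conditional probability of $\mathcal E$ is therefore at most $2(\delta^t-\eta)^K+2^{-n/2+O(\sqrt n)}$. Since $\delta\ge\eps$, this proves \eqref{eq:first}.

\emph{The remaining points.}
Let $\Sigma=\{\xi:|\widehat f(\xi)|>2^{-c}n^{-2}\}$, so that $|\Sigma|\le2^{2c}n^4$. Let $i$ be the dimension of the span of $\Sigma\cap\langle C\rangle$. The density of $S$ in $\Lambda(C)$ has the form $\sum_{\xi\in\langle C\rangle}\pm\widehat f(\xi)$. It is at most $\delta+n^{-2}$ if $i=0$. If $i\ge1$, it is at most
\[
 \delta+(2^i-1)(\delta-\eps)+n^{-2}\le2^i(\delta-\eps/3).
\]
There are at most $2^{ci}$ choices of $i$ independent combinations of $C$. Each choice is uniformly distributed on at least $\prod_{h<i}(2^{n-h}-2^h)\ge2^{ni-i^2}$ tuples. A given value $i\ge1$ therefore has probability at most $2^{ci}|\Sigma|^i2^{i^2-ni}=2^{-ni+O(\sqrt n)}$. Lemma~\ref{lem:count} now bounds the probability of $(*)$ by
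\[
 3\Pr(\mathcal E)\,\delta^{n-c-L}+\sum_{i=1}^c2^{-ni+O(\sqrt n)}\bigl(2^i(\delta-\eps/3)\bigr)^{n-c-L}
 \le\delta^n2^{-\gamma K+O(L)}.
\]
As $L\log n=o(K)$, this contradicts the lower bound $n^{-O(L)}\delta^n$.
\end{proof}

\section{The symplectic profile and rigidity}\label{sec:symplectic}
It remains to find absorbers. Ours are cliques whose sum lies in a prescribed set, so we first count such cliques.

\subsection{Sums of cliques}
Let $A\subseteq V$ have density $\alpha$, and let $x_1,x_2,\dots$ be independent and uniform in $A$. With $\kappa(\xi)=\E\chi_\xi(x_1)$, we have
\begin{equation}\label{eq:walk}
 \E g(x_1+\dots+x_t)=\sum_\xi\widehat g(\xi)\kappa(\xi)^t,\qquad\sum_\xi\kappa(\xi)^2=1/\alpha.
\end{equation}
A quadratic form can prevent cliques of one length from having their sum in a given set. It cannot do so for both $t$ and $t+2$.

\begin{lemma}[Sums of cliques]\label{lem:sums}
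Fix $\alpha_0,\beta>0$ and an integer $t\ge4/(\alpha_0\beta)$. There is $\eta>0$ such that the following holds for large $n$. If $\alpha\ge\alpha_0$ and $\Pr(x_1+\dots+x_t\in B)\ge\beta$, then for $t'=t$ or $t'=t+2$ at least $\eta2^{nt'}$ ordered cliques in $A^{t'}$ have their sum in $B$.
\end{lemma}
\begin{proof}
Let $M_t$ be the probability that the sum lies in $B$, and let $P_t$ be the probability that, in addition, the $x_i$ form a clique. Expanding $\prod_{i<j}(1-(-1)^{b(x_i,x_j)})$ writes $2^{\binom t2}P_t$ as a sum over graphs on $t$ vertices. The empty graph contributes $M_t$.

A graph that is neither empty nor complete has an edge $ij$ and a nonedge $il$. Write its term as an average over $V^t$. Fix $x_j+x_l$ and all variables other than $x_i,x_j,x_l$. Since $b(x_j,x_l)=b(x_j,x_j+x_l)$, what remains has the form \eqref{eq:bilinear} in $x_i,x_j$. So the term is $O(2^{-n/2})$.

Choose a quadratic form $Q$ with polar form $b$, and put $q=(-1)^Q$. The complete graph contributes $(-1)^{\binom t2}N_t$, where
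\[
 N_t=\E\Bigl[(q1_B)\Bigl(\sum_ix_i\Bigr)\prod_iq(x_i)\Bigr]=\sum_\xi\widehat{q1_B}(\xi)\lambda(\xi)^t,
 \qquad\lambda(\xi)=\E\,q(x_1)\chi_\xi(x_1).
\]
We have $\sum\lambda^2=1/\alpha$ and $|\lambda|^{t-2}(1-\lambda^2)\le2/t$. Thus $|N_t-N_{t+2}|\le2/(\alpha t)\le\beta/2$. The numbers $\binom t2$ and $\binom{t+2}2$ have opposite parities, so
\[
 2^{\binom t2}P_t+2^{\binom{t+2}2}P_{t+2}\ge M_t+M_{t+2}-\beta/2-o(1)\ge\beta/3.\qedhere
\]
\end{proof}

\subsection{Absorbing an even clique}
\begin{lemma}[Absorbers at density $2^{-j}$]\label{lem:even}
Fix $j\ge1$ and $\eps>0$. There are $t_0,\eta$ such that, if $\delta\ge2^{-j}+\eps$ and $n$ is large, all but a proportion $2^{-n/4}$ of the ordered cliques of size $2j$ are $(t_0,\eta)$-absorbable.
\end{lemma}
\begin{proof}
For such a clique $Y$, let $R=\langle Y\rangle$ and let $s$ be the sum of $Y$. Call a vector of $R$ even or odd according to the number of points of $Y$ of which it is the sum. The even vectors form a space $U$ of dimension $2j-1$ with radical $\langle s\rangle$, and $\Lambda(Y)\subseteq U^\perp$. Put $f_u(x)=f(x)f(x+u)$ and $A_u=\{x\in\Lambda(Y):f_u(x)=1\}$.

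\emph{The exchange.}
Let $u\in U$ and $r\in R$ satisfy $b(r,u)=1$, and let $t$ have parity opposite to that of $r$. Suppose that $x_1,\dots,x_t$ is a clique in $A_u$ and that
\[
 w=r+x_1+\dots+x_t\in S.
\]
Then this tuple is an absorber. Indeed, the points $x_i+u$ are pairwise adjacent, and
\[
 b(w,x_i+u)=b(r,x_i)+b(r,u)+(t-1)=(t+1)+1+(t-1)=1.
\]
In a frame containing $Y$ and the $x_i$, the points $w$ and $x_i+u$ are odd sums of these points. They are therefore adjacent to all the other points of the frame. Together with those other points they form a clique of even size $n+2-2j$, and this extends to a frame.

\emph{Generic cliques.}
Let $\Gamma$ be spanned by the vectors $\xi$ with $|\widehat f(\xi)|\ge n^{-1/4}$, so that $\dim\Gamma\le\sqrt n$. A \emph{cell} is a coset of $\Gamma^\perp$. Let $\phi(x)$ be the density of $S$ in the cell of $x$. Since $\widehat\phi=\widehat f\,1_\Gamma$, formula \eqref{eq:walk} gives
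\begin{equation}\label{eq:smooth}
 |\E(f-\phi)(r+x_1+\dots+x_t)|\le n^{-1/4}/\alpha\qquad(t\ge2)
\end{equation}
for every $A$ and $r$. Call $Y$ \emph{generic} if
\[
 |\widehat{f_u}(\xi+\xi')|\le2^{-n/8}\qquad\text{for all }u\in R,\ \xi\in R\setminus\langle u\rangle,\ \xi'\in\Gamma.
\]
Given $u$, Parseval's identity excludes at most $2^{n/4+\sqrt n}$ values of $\xi$, while $\xi$ is uniform on at least $2^{n-2}$ values. So all but a proportion $2^{-n/4}$ of the cliques are generic. Fix a generic $Y$.

Taking $u=0$ shows that $R\cap\Gamma=0$. Hence each cell meets $\Lambda(Y)$ in one coset of $(R+\Gamma)^\perp$. The mean of $f_u$ on $x+(R+\Gamma)^\perp$ is $\sum_{\xi\in R+\Gamma}\widehat{f_u}(\xi)\chi_\xi(x)$. Up to $o(1)$, it depends only on the cell of $x$ and on $b(x,u)$. For $u=0$ it is $\phi(x)+o(1)$.

For $0\ne u\in U$, let $a_u(x)$ be the density of $A_u$ in $\Lambda(Y)\cap(x+\Gamma^\perp)$. Let $I\le U$ be totally isotropic. Average the inequality
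\[
 \sum_{r\in I}f(v+r)\le1+\sum_{r\in I}\ \sum_{0\ne u\in I}f_u(v+r)
\]
over $v\in\Lambda(Y)\cap(x+\Gamma^\perp)$. As $b(v+r,u)=0$, we obtain
\begin{equation}\label{eq:packing}
 \sum_{r\in I}\phi(x+r)\le1+\sum_{r\in I}\ \sum_{0\ne u\in I}a_u(x+r)+o(1).
\end{equation}

\emph{Fibres.}
Choose $\theta>0$ small in terms of $j$ and $\eps$. A \emph{fibre} is a coset of $\Gamma^\perp+U$. Call it
\begin{itemize}
\item \emph{light} if $\phi<\theta$ throughout it;
\item \emph{paired} if $a_s\ge\theta$ somewhere in it;
\item \emph{mixed} if $a_u(x)\ge\theta$ and $\phi(x+v)\ge\theta$ for some $x$ in it and some $u,v\in U$ with $b(u,v)=1$.
\end{itemize}
We claim that on a fibre that is not mixed, the mean of $\phi$ is at most
\begin{equation}\label{eq:fibre}
 2^{-j}(1+1_{\rm paired}-1_{\rm light})+O(\theta),
\end{equation}
where the implied constant depends only on $j$. This is clear for a light fibre. Otherwise choose $x$ in the fibre with $\phi(x)\ge\theta$. Let $W$ be spanned by those $r\in U$ with $\phi(x+r)\ge\theta$, and let $W_0$ be the radical of $W$. If $a_u(x+r)\ge\theta$ for some $r\in U$, then $b(u,r+r')=0$ whenever $\phi(x+r')\ge\theta$, because the fibre is not mixed. This includes $r'=0$, so $u\perp W$.

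Let $I$ be a maximal totally isotropic subspace of a complement to $W_0$ in $W$. Then $a_u<\theta$ on the whole fibre for $0\ne u\in I$. Applying \eqref{eq:packing} to each coset of $I$ in $W$ gives
\[
 \sum_{r\in U}\phi(x+r)\le[W:I]+O(\theta)=|I+W_0|+O(\theta).
\]
The space $I+W_0$ is totally isotropic in $U$. Its order is therefore at most $2^j$, and at most $2^{j-1}$ if $s\notin W$. If $s\in W$ and the fibre is not paired, we may use $I+\langle s\rangle$ in place of $I$, which halves $[W:I]$. Dividing by $|U|=2^{2j-1}$ proves \eqref{eq:fibre}.

\emph{Case 1: the mixed fibres have total density at least $\theta$.}
For some pair $u,v\in U$ with $b(u,v)=1$, the cells on which $a_u(x)\ge\theta$ and $\phi(x+v)\ge\theta$ have total density at least $\theta|U|^{-3}$. Let $A$ be the part of $A_u$ in these cells. Its density satisfies $\alpha\ge\theta^22^{-2j}|U|^{-3}$. For odd $t$, formula \eqref{eq:walk} gives
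\[
 \Pr(x_1+\dots+x_t\in A)=\alpha\sum_\xi\kappa(\xi)^{t+1}\ge\alpha.
\]
With the even vector $r=v$, we get $\E\phi(r+x_1+\dots+x_t)\ge\alpha\theta$.

\emph{Case 2: the mixed fibres have total density less than $\theta$.}
Let $\pi$ and $\pi'$ be the total densities of the paired and the light fibres. Averaging \eqref{eq:fibre} gives $\delta\le2^{-j}(1+\pi-\pi')+O(\theta)$, so $\pi-\pi'\ge\eps$ for small $\theta$. Put $u=s$. Choose $A\subseteq A_s$ with the same number of points in every paired fibre and no others. We can arrange that $\alpha\ge\eps\theta2^{-2j}/|U|$.

Let $y\in Y$ and let $t$ be even. Given $x_2,\dots,x_t$, the fibre of $y+x_1+\dots+x_t$ is uniform on a translate of the set of paired fibres. With probability at least $(\pi-\pi')/\pi\ge\eps$ it is not light. Hence some $r\in y+U$ satisfies $\E\phi(r+x_1+\dots+x_t)\ge\eps\theta/|U|$. This $r$ is odd, and $b(r,s)=1$.

In both cases the lower bounds are independent of $t$ and $n$. Choose a large fixed $t$ of the stated parity, and replace $\phi$ by $f$ using \eqref{eq:smooth}. Lemma~\ref{lem:sums}, with $B=r+S$, then gives the required number of cliques for the exchange.
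\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}\textup{(i)}]
We use induction on $j$. Suppose first that $S$ has density at least $2^{1-j}+\eps$ in an affine hyperplane $\{x:b(x,\xi)=c\}$. This is impossible for $j=1$. For $j\ge2$, choose a nondegenerate plane $P$ containing $\xi$. The hyperplane is a union of two cosets $p+P^\perp$ with $p\in P$, and $S$ has density at least $2^{1-j}+\eps$ in one of them. Translation by $p$ preserves adjacency on $P^\perp$. Induction gives a clique of size $(n-2)+2-2(j-1)=n+2-2j$.

Otherwise $\delta+|\widehat f(\xi)|<2^{1-j}+\eps\le2\delta-\eps$ for all $\xi\ne0$. Apply Lemma~\ref{lem:absorb}, taking for $\mathcal B_{2j}$ the exceptional cliques of Lemma~\ref{lem:even}. The resulting frame has at most $2j-1$ points outside $S$.
\end{proof}

\subsection{The last point}
For $j=1$, the last proof leaves at most one point outside $S$. We show that this point can be absorbed unless the complement of $S$ is nearly contained in a flat. We then treat that case by parity.

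\begin{lemma}[Structure of an obstruction]\label{lem:structure}
Let $n$ be large. If $T\subseteq V$ meets every frame and $|T|\le2^{n-2}$, then $|T\setminus\Pi|\le2^{n-18}$ for some flat $\Pi$.
\end{lemma}
\begin{proof}
Put $S=V\setminus T$ and $\gamma=2^{-19}$. Then $|\widehat f(\xi)|\le1-\delta\le\delta-\frac12$ for $\xi\ne0$. Call $\xi$ \emph{small} if $|\widehat f(\xi)|\le n^{-1/4}$. All but $\sqrt n$ vectors are small. Lemmas~\ref{lem:absorb} and~\ref{lem:even} give a frame with exactly one point $y$ in $T$, where $y$ is small and is not $(t_0,\eta)$-absorbable. Here $t_0$ and $1/\eta$ may be taken to be any sufficiently large absolute constants.

Consider $y'\in S\cap\Lambda(y)$ such that $s=y+y'$ is small. Put $D=\langle y,y'\rangle^\perp$ and
\[
 A=\{x\in D:x,\ x+s\in S\},\qquad B=\{x\in D:x+y,\ x+y'\in S\}.
\]
These two families of pairs partition $s^\perp$ and its complement. So $A$ and $B$ have density at least $\frac12-o(1)$ in $D$. Suppose that $t$ is even and that $x_1,\dots,x_t$ is a clique in $A$ with sum $a\in B$. In any frame, the points $y,y',x_1+s,\dots,x_t+s$ can be replaced by $y+a,y'+a,x_1,\dots,x_t$. Indeed, the new points form a clique and are odd sums of the old ones. Thus $(y',x_1+s,\dots,x_t+s)$ is an absorber for $y$.

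Take Fourier transforms in $D$. Call $y'$ \emph{good} if $|\widehat{1_B}(\xi)|\kappa(\xi)^2\le\frac12-\gamma$ for all nonzero $\xi\in D$. We have $\sum_{\xi\ne0}\kappa(\xi)^2\le1+o(1)$. For good $y'$ and even $t\ge4$, formula \eqref{eq:walk} therefore gives $\Pr(x_1+\dots+x_t\in B)\ge\gamma-o(1)$. If $2^n/16$ choices of $y'$ were good, Lemma~\ref{lem:sums} would make $y$ absorbable with absolute constants. So there are fewer good choices than this.

Suppose that $y'$ is not good. Since $|\widehat{1_B}(\xi)|\le\frac12$ for $\xi\ne0$, some nonzero $\xi\in D$ has $|\widehat{1_B}(\xi)|>\frac12-\gamma$ and $|\kappa(\xi)|>1-2\gamma$. Each of $A,B$ then contains all but $\gamma|D|$ points of one of the two hyperplanes of $D$ defined by $\xi$. Apart from at most $\gamma|D|$ points each, we therefore have $b(x,\xi)=c_0$ on $D\setminus A$ and $b(x,\xi)=c_1$ on $D\setminus B$, for suitable $c_0,c_1$. Now
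\[
 T\subseteq\bigl((D\setminus A)+\{0,s\}\bigr)\cup\bigl((D\setminus B)+\{y,y'\}\bigr).
\]
Put $\xi'=\xi+(c_0+c_1)s$. Then $\xi'\ne0$ and $b(\xi',s)=0$, and all but $\gamma2^n$ points of $T$ satisfy $b(x,\xi')=c_0$.

Since $y$ is small, $|T\cap\Lambda(y)|\le(\frac18+o(1))2^n$. So a choice of $y'$ that is not good exists. It gives a vector $\xi'=e_1$, and $e_1\ne y$ because $b(y,s)=1$. There are $2^{n-2}$ points $y'\in\Lambda(y)$ with $b(e_1,y+y')=1$, and at least $(\frac18-o(1))2^n$ of them lie in $S$. One of these has $y+y'$ small and is not good. It gives a vector $e_2\ne e_1$. The two hyperplanes meet in the required flat.
\end{proof}

\begin{lemma}[Even flats]\label{lem:flat}
Let $n$ be large. If $\Pi$ is an even flat and $|T\setminus\Pi|\le2^{n-16}$, then some frame avoids $T$.
\end{lemma}
\begin{proof}
Let $\Pi$ be defined by $e_1,e_2$, and put $S=V\setminus(T\cup\Pi)$, so that $\delta\ge2/3$. Suppose that $S$ contains no frame. As above, we obtain a frame with exactly one point $y$ outside $S$, where $y\notin\langle e_1,e_2\rangle$ and $y$ is not $(3,2^{-13})$-absorbable. Since $\Pi$ is even, $y\notin\Pi$.

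Let $\Pi'$ be the translate of $\Pi$ through $y$. The set $\Pi'\cap\Lambda(y)$ has density $1/8$. By \eqref{eq:blocks}, its ordered cliques $(x_1,x_2,x_3)$ have density $2^{-12}+o(1)$ in $V^3$. The seven points
\[
 x_i,\qquad y+x_i+x_l\ \ (i<l),\qquad x_1+x_2+x_3
\]
lie in $\Pi'$, and hence outside $\Pi$. Each is uniform in $V$ when the triple is uniform in $V^3$. So the triples for which one of them lies in $T\setminus\Pi$ have density at most $7\cdot2^{-16}$. This leaves at least $2^{3n-13}$ cliques with all seven points in $S$.

Put $a=y+x_1+x_2+x_3$. The isometry $v\mapsto v+b(v,a)a$ maps $y,x_1,x_2,x_3$ to the last four of the seven points. It fixes every other point of a frame containing them. So each of our cliques is an absorber for $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}\textup{(ii)}]
Suppose that $T$ meets every frame and $|T|\le2^{n-2}-1$. Let $\Pi$ be the flat of Lemma~\ref{lem:structure}, defined by $e_1,e_2$. It is odd, by Lemma~\ref{lem:flat}. We claim that $\Pi\setminus\{0\}\subseteq T$.

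Otherwise take $0\ne x\in\Pi\setminus T$. Choose $x'\in\Lambda(x)$ outside $T\cup\Pi\cup\langle e_1,e_2,x\rangle$, which is possible since $|T\cup\Pi|\le2^{n-2}+2^{n-18}$. Translation by $x+x'$ identifies $\Lambda(x,x')$ with the symplectic space $D=\langle x,x'\rangle^\perp$. Under this identification, each frame of $D$ together with $x,x'$ is a frame of $V$. Let $T_D$ and $\Pi_D$ be the traces of $T$ and $\Pi$ on $D$. Then $|T_D\setminus\Pi_D|\le2^{(n-2)-16}$.

If $x\notin\langle e_1,e_2\rangle$, then $\Pi_D$ is a flat of $D$. It is even, since $\Pi$ is odd and contains $x$ but not $x'$. If $x\in\langle e_1,e_2\rangle$, then $b(\cdot,x)$ is constant on $\Pi$, with value $b(x,x)=0$. In this case $\Pi_D$ is empty, and we replace it by any even flat. In both cases Lemma~\ref{lem:flat} gives a frame of $D$ avoiding $T_D$, and hence a frame of $V$ avoiding $T$. This proves the claim.

Comparing sizes gives $0\in\Pi$ and $T=\Pi\setminus\{0\}$. By Lemma~\ref{lem:parity}, a flat through zero is odd exactly when $b(e_1,e_2)=0$. This gives both directions of the equality statement.
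\end{proof}

\section{Reduction to the symplectic model}\label{sec:reduction}
We use two published bounds. If every conjugacy class of $G$ has size at most $\beta$, then $|G'|\le\beta^{(3+5\log\beta)/2}$, by Neumann and Vaughan-Lee \cite{NVL}. Every finite group satisfies $[G:\Z_2(G)]\le|G'|^{2\log|G'|}$, by Podoski and Szegedy \cite[Theorem 2]{PS}.

The control of class sizes in Step~1 follows ideas of Pyber \cite{Pyber} and P.~M. Neumann \cite{PMN}. Passing to a subgroup of class two and multiplying cliques was done for $S=G$ in \cite{Asymptotics}. The norm construction in Step~2 is an instance of the twisted tensor product; compare \cite{Cooperstein}.

\begin{proposition}[Dense reduction]\label{prop:reduction}
Fix $0<\eps<\delta\le1$ and let $k$ be large. If $S\subseteq G$, $|S|\ge\delta|G|$ and $\omega(S)\le k$, then there is $H\le G$ with $|S\cap H|\ge(\delta-\eps)|G|$ such that
\[
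 |H'|=2\qquad\text{or}\qquad z(H)\le2^{(1/2+\eps)k}.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1. Bounded classes.}
Consider the elements of $S$ with more than $2k/\eps$ conjugates. They are covered by the centralizers of a maximal clique among them, so there are at most $\eps|G|/2$ of them. Let $S_1$ consist of the other elements of $S$, and put $G_1=\langle S_1\rangle$. Then $|S_1|\ge\delta|G|/2$.

Take a shortest word in $S_1\cup S_1^{-1}$ for an element of $G_1$. Its prefixes $g_0,g_3,g_6,\dots$ of lengths $0,3,6,\dots$ give disjoint sets $g_{3i}S_1$. So its length is at most $6/\delta$. The classes of $G_1$ therefore have size at most $\beta=(2k/\eps)^{6/\delta}$, and the two cited bounds give
\[
 \log|G_1'|=O(\log^2k),\qquad\log[G_1:\Z_2(G_1)]=O(\log^4k).
\]
Choose $B\le\Z_2(G_1)$ to minimize $\log[\Z_2(G_1):B]+k^{3/4}\log|B'|$. Then $B'$ is central in $G_1$, and $\log[G_1:B]=O(k^{3/4}\log^2k)$. Minimality also gives
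\begin{equation}\label{eq:robust}
 B_2\le B,\quad[B:B_2]<2^{k^{3/4}}\quad\Longrightarrow\quad B_2'=B'.
\end{equation}

\medskip\noindent\textbf{Step 2. The group $B'$ has order at most two.}
Choose a coset $gB$ in which $S_1$ has density at least $\delta/2$. Put $B_1=C_B(g)$, so that $[B:B_1]\le\beta$. Suppose that $N<B'$, and that distinct elements of a set $X\subseteq B_1$ always have commutator outside $N$. By averaging, $|ghX\cap S_1|\ge\delta|X|/2$ for some $h\in B$. For $x,x'\in X$,
\[
 [ghx,ghx']=[x,x'][x,h][x',h]^{-1}.
\]
So the elements $ghx$ with a common value of $[x,h]N\in B'/N$ form a clique. Hence
\begin{equation}\label{eq:translate}
 k\ge\frac{\delta|X|}{2[B':N]}.
\end{equation}

Suppose that an odd prime $p$ divides $|B'|$, and take $N$ of index $p$. Some element of $B$ has at least $p$ conjugates, so $p\le\beta$. The commutator modulo $N$ makes $B_1$, modulo its radical, a symplectic space over $\F_p$, of dimension $d$ say. Applying \eqref{eq:robust} to the radical gives $p^d\beta\ge2^{k^{3/4}}$. Thus $d\ge c\,k^{3/4}/\log k$ for a constant $c>0$.

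Choose an odd $l$ with $2^l\le d<2^{l+2}$. Consider the matrix over $\F_p$, indexed by $x,y\in\F_{p^l}$, whose entries are the norms
\[
 \prod_{i=0}^{l-1}\bigl(x^{p^i}-y^{p^i}\bigr).
\]
It is alternating because $l$ is odd, and its off-diagonal entries are nonzero. Expanding the product shows that its rank is at most $2^l$. It is therefore the Gram matrix of $p^l$ vectors in our symplectic space. Now \eqref{eq:translate} gives
\[
 k\ge\tfrac\delta2\,3^{l-1}\ge\tfrac\delta2(d/8)^{\log3}.
\]
This is impossible for large $k$, since $\frac34\log3>1$.

Suppose next that $B'$ is a $2$-group of order at least four, and take $N$ of index four. Work with commutators modulo $N$, and put $l=\lfloor k^{3/4}/20\rfloor$. The elements of $B_1$ commuting with at most $4l$ given pairs form a subgroup of index at most $16^{4l}\beta<2^{k^{3/4}}$ in $B$. By \eqref{eq:robust}, its commutators generate $B'/N$.

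We can therefore choose $3l$ pairs $(u_i,v_i)$ successively, each commuting with the earlier pairs, such that $[u_i,v_i]$ has order two. (If a commutator has order four, square one entry.) Keep $l$ of these pairs with a common commutator $c$. Then choose $l$ further pairs $(u_i',v_i')$ in the same way, with commutators outside $\langle c\rangle$. Put
\[
 x_i=u_iv_1\cdots v_{i-1},\qquad y_i=u_i'v_1'\cdots v_{i-1}'\qquad(1\le i\le l).
\]
For $i<i'$ we have $[x_i,x_{i'}]=c$ and $[y_i,y_{i'}]\notin\langle c\rangle$, and every $x_i$ commutes with every $y_{i'}$. So the $l^2$ products $x_iy_{i'}$ are pairwise noncommuting modulo $N$. Now \eqref{eq:translate} gives $k\ge\delta l^2/8$, which is again impossible.

\medskip\noindent\textbf{Step 3. The dense cosets commute modulo $B'$.}
Define $A$ by $A/B'=\Z(G_1/B')$. The group $G_1$ is generated by $B$ and at most $\log[G_1:B]$ further elements. Their common centralizer in $B$ lies in $A$. Hence
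\[
 \log[G_1:A]\le(1+\log\beta)\log[G_1:B]=o(k).
\]
Similarly $\log[\Z(A):\Z(G_1)]\le\log\beta\cdot\log[G_1:A]=o(k)$. Therefore $\log z(G_1)=\log z(A)+o(k)$.

If $z(G_1)\le2^{(1/2+\eps)k}$, take $H=G_1$. Otherwise $n=\log z(A)\ge(1+\eps)k/2$, and $A'=B'$ has order two. Call a coset $gA$ \emph{dense} if $S_1$ has density at least $\eps/2$ in it. For a dense coset, $J=\langle g,A\rangle$ has derived subgroup $B'$. So $J/\Z(J)$ is a binary symplectic space of dimension at least $n$. The image of $A$ has index at most two in it, so the image of $S_1\cap gA$ has density at least $\eps/4$. By Theorem~\ref{thm:symplectic}(i), $S_1\cap gA$ contains a clique of size $n-O(1)$.

If $gA$ and $g'A$ are dense and $[g,g']\notin B'$, then no element of one commutes with an element of the other. Joining their cliques gives $k\ge2n-O(1)$, a contradiction. So the dense cosets generate a subgroup $H$ with $H'=B'$. It contains all but at most $\eps|G|/2$ elements of $S_1$.
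\end{proof}

\section{Completion of the density profile}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Choose $0<\eps<1/4$ with $\delta-2\eps>1/(m+1)$, and take $H$ from Proposition~\ref{prop:reduction}. Its index $h$ is at most $m$. We are done if $z(H)\le2^{3k/4}$. Otherwise $|H'|=2$, and $V=H/\Z(H)$ is symplectic of dimension $n>3k/4$.

Let $j\ge1$ be least with $2^jh\ge m+1$. The image of $S\cap H$ in $V$ has density at least $h(\delta-\eps)\ge2^{-j}+\eps$. Theorem~\ref{thm:symplectic}(i) gives $n+2-2j\le k$. Choose a totally isotropic subspace $I$ of dimension $j-1$. The preimage of $I^\perp$ in $H$ has index $2^{j-1}h\le m$ in $G$. Its central index is $2^{n+2-2j}\le4^{\lfloor k/2\rfloor}$, since $n$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Suppose that $|S|\ge\frac34|G|$ and $z(G)>M(k)$. Apply Proposition~\ref{prop:reduction} with $\delta=3/4$ and $\eps=1/8$. Its subgroup has index less than two, so it is $G$. Hence $|G'|=2$, and $V=G/\Z(G)$ is symplectic of even dimension $n\ge k$.

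Let $T$ be the set of nonzero vectors outside the image of $S$. Then $|T|\le2^{n-2}-1$, and $T$ meets every frame because $\omega(S)<n+1$. By Theorem~\ref{thm:symplectic}(ii), $T\cup\{0\}=I^\perp$ for a totally isotropic plane $I$. So $S$ avoids the preimage of $I^\perp$, a subgroup of index four. This forces $|S|=\frac34|G|$, which proves (i). It also gives $S=G\setminus C_G(a,a')$, where $a,a'$ lift a basis of $I$. Finally, Theorem~\ref{thm:symplectic}(i) with $j=1$ gives $n\le k$. Thus $n=k$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
The lower bounds come from the three models in Section~\ref{sec:intro}, which apply equally to groups isoclinic to $E_r$. For $\delta>1/2$, Theorem~\ref{thm:subgroup} with $m=1$ gives $z(G)\le4^{\lfloor k/2\rfloor}$. Suppose that $\delta>3/4$ and $z(G)>M(k)$. For large $k$ we then have $|\Z(G)|<(\delta-\frac34)|G|$. So $S$ has more than $\frac34|G|$ noncentral elements, contrary to Theorem~\ref{thm:threshold}.

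A maximizer has $z(G)>2^{3k/4}$. Proposition~\ref{prop:reduction}, with $\eps<\min(\delta-\frac12,\frac14)$, then gives $|G'|=2$. A maximizer of central index $4^r$ is therefore isoclinic to $E_r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Choose $k_1\ge9$ such that Theorem~\ref{thm:profile} holds for $\delta=4/5$ and all $k\ge k_1$. Put $\eps_0=1/M(k_1)$. For $k\ge k_1$ the theorem applies directly. For $k<k_1$, applying it with the cap $k_1$ gives $z(G)\le M(k_1)$. Each coset of the centre then has at least $\eps_0|G|$ elements, and so meets $S$. Hence $\omega(G)=\omega(S)\le k$, and $z(G)\le M(k)$ by \cite[Theorem 1.1]{Profile}.
\end{proof}

\end{document}
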